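\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\allowdisplaybreaks

\begin{document}

\title[The H\"ormander theorem in the limiting case]{The sharp form of the H\"ormander multiplier theorem in the limiting case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all estimates $L^{p,a}\to L^{p,b}$, $1\le a,b\le\infty$, that follow from a H\"ormander condition of Sobolev, Lorentz-Sobolev, Besov or Triebel-Lizorkin type with the critical smoothness $s=n|1/p-1/2|$. For $1<p<2$ and $r>n/s$, the classical condition in $L^r_s$ gives boundedness from $L^p$ to $L^{p,2}$, and hence weak type $(p,p)$. The condition in $B^s_{r,q}$ gives $L^p$ boundedness exactly when $q\le p$, and weak type exactly when $q\le p'$.
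\end{abstract}

\maketitle

\section{Introduction}

A bounded function $m$ on $\R^n$ acts on Schwartz functions through the formula $\wh{T_mf}=m\wh f$, where $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Since the work of Mikhlin~\cite{Mi} and H\"ormander~\cite{Ho}, the standard way to prove that $T_m$ is bounded on $L^p$ has been to check that $m$ is uniformly smooth on dyadic annuli. Fix a real smooth function $\phi$ with support in $\{1/2<|\xi|<2\}$ and with $\sum_{k\in\Z}\phi(2^k\xi)=1$ for $\xi\ne0$. For a function space $X$ we put
$$
m_k(\xi)=\phi(\xi)m(2^k\xi),\qquad [m]_X=\sup_{k\in\Z}\|m_k\|_X .
$$

The spaces $X$ of interest are the following. Take a real radial smooth function $\varphi$ equal to $1$ for $|x|\le1/4$ and to $0$ for $|x|\ge1/2$. Let $\Lambda_0$ and $\Lambda_j$, $j\ge1$, be the operators with symbols $\varphi(x)$ and $\varphi(2^{-j}x)-\varphi(2^{1-j}x)$. The Besov, Triebel-Lizorkin and Lorentz-Sobolev norms are
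\begin{gather*}
\|h\|_{B^s_{r,q}}=\|(2^{js}\Lambda_jh)_j\|_{\ell^q(L^r)},\qquad
\|h\|_{F^s_{r,q}}=\|(2^{js}\Lambda_jh)_j\|_{L^r(\ell^q)},\\
\|h\|_{L^{r,q}_s}=\|(I-\Delta)^{s/2}h\|_{L^{r,q}}\approx\|(2^{js}\Lambda_jh)_j\|_{L^{r,q}(\ell^2)}.
\end{gather*}
Here $\|g\|_{L^{r,q}}=\|t^{1/r}g^*(t)\|_{L^q(dt/t)}$, with $g^*$ the nonincreasing rearrangement. The usual Sobolev space is $L^r_s=L^{r,r}_s=F^s_{r,2}$.

By results of Calder\'on and Torchinsky~\cite{CT} and of Grafakos, He, Honz\'ik and Nguyen~\cite{GHHN}, we have
\begin{equation}\label{E:strong}
\|T_mf\|_{L^p}\le C[m]_X\|f\|_{L^p}
\end{equation}
for $X=L^r_s$ if $r>n/s$ and $|1/p-1/2|<s/n$. Grafakos and Slav\'ikov\'a~\cite{GS} extended this to $X=L^{n/s,1}_s$.

On the critical line $|1/p-1/2|=s/n$, Seeger~\cite{Se3} proved~\eqref{E:strong} for $X=B^s_{r,1}$, $r>n/s$. For $X=B^s_{n/s,1}$ and $p<2$ he obtained boundedness from $L^p$ to $L^{p,2}$, see~\cite{Se1}. Beltran, Roos and Seeger~\cite{BRS} proved endpoint sparse bounds, again for Besov spaces with $q=1$. In the negative direction, Slav\'ikov\'a~\cite{Sl} showed that~\eqref{E:strong} fails on the critical line for all Sobolev and Lorentz-Sobolev spaces, which settled a problem from~\cite{ST}. These results do not say what is true in place of~\eqref{E:strong}; in particular, the question of weak type raised in~\cite[Section 4]{GHHN} is not answered by them when $p<2$. Nor do they locate the point between $B^s_{r,1}$ and $L^r_s$ at which~\eqref{E:strong} breaks down. Our main result answers both questions.

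\begin{thm}\label{T:main}
Let $1<p<2$, $1/p-1/2=s/n$, $1<r<\infty$ and $1\le a,b,q\le\infty$. The inequality
\begin{equation}\label{E:main}
\|T_mf\|_{L^{p,b}}\le C[m]_X\|f\|_{L^{p,a}}
\end{equation}
holds for all $m$ and $f$ if and only if the following conditions are met.
\begin{enumerate}
\item[(i)] For $X=L^{r,q}_s$: either $r>n/s$ or $(r,q)=(n/s,1)$, and
$$a\le p,\qquad b\ge2.$$
\item[(ii)] For $X=B^s_{r,q}$, where $r=\infty$ is also allowed: either
$$r>n/s,\qquad a\le\min(p,q'),\qquad b\ge\max(p,q),$$
or $(r,q)=(n/s,1)$, $a\le p$ and $b\ge2$.
\item[(iii)] For $X=F^s_{r,q}$:
$$r>n/s,\qquad a\le\min(p,q'),\qquad b\ge\max(2,q).$$
\end{enumerate}
\end{thm}

Inequality~\eqref{E:main} for $(p,a,b)$ is dual to the one for $(p',b',a')$, so the case $p>2$ is covered as well. The theorem of~\cite{Sl} is the case $a=b=p$ of (i). We see that H\"ormander's Sobolev condition gives weak type $(p,p)$ on the critical line if $p<2$, and does not if $p>2$. By (ii), inequality~\eqref{E:strong} holds for $X=B^s_{r,q}$ precisely when $r>n/s$ and $q\le\min(p,p')$. The index $q=p$ was previously known to be admissible for multipliers of $H^p$ with $p<1$, by the work of Baernstein and Sawyer~\cite{BS}.

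We can also say how much smoothness has to be added to $L^r_s$ to restore~\eqref{E:strong}. For $\gamma\ge0$ let $\|h\|_{L^r_{s,\gamma}}=\|(2^{js}(1+j)^\gamma\Lambda_jh)_j\|_{L^r(\ell^2)}$.

\begin{thm}\label{T:log}
Let $1<p<\infty$, $|1/p-1/2|=s/n>0$ and $n/s<r<\infty$. Then~\eqref{E:strong} holds with $X=L^r_{s,\gamma}$ if and only if $\gamma>s/n$.
\end{thm}

The positive part of Theorem~\ref{T:main}(i) comes from a weighted inequality. Let $M$ be the Hardy-Littlewood maximal operator over cubes, and let $M_\beta w=(Mw^\beta)^{1/\beta}$.

\begin{thm}\label{T:weighted}
Let $0<s<n/2$, and let $X=L^{n/s,1}_s$ or $X=B^s_{n/s,1}$. Then for every measurable $w\ge0$,
$$
\int_{\R^n}|T_mg|^2w\le C[m]_X^2\int_{\R^n}|g|^2M_{n/(2s)}w .
$$
\end{thm}

The space $B^s_{n/s,1}$ is included in Theorems~\ref{T:main} and~\ref{T:weighted} only for completeness. For it, a weighted inequality for square functions and the deduction of the $L^{p,2}$ bound are due to Seeger~\cite{Se1}.

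When $q=1$, the contributions of the pieces $\Lambda_jm_k$ with $k$ fixed can be added by the triangle inequality. Lemmas~\ref{L:weighted} and~\ref{L:single} below replace this step and are the main new ingredients. The other tools are known. Lemma~\ref{L:atoms} adapts the atomic decomposition of tent spaces~\cite{CMS}. The chains in Lemma~\ref{L:single} form the heavy path decomposition of a tree, familiar from computer science. Different annuli are combined by means of the sharp maximal function, in the manner of~\cite{Se2}. Standard facts on maximal functions, weights and function spaces can be found in~\cite{Gr,Tr}.

\section{Proof of Theorem~\ref{T:weighted}}

For $j\ge0$ let $\mc D_j$ be the set of cubes $Q=2^j(z+[0,1)^n)$, $z\in\Z^n$, and let $\mc D=\bigcup_{j\ge0}\mc D_j$. In an expression involving $Q\in\mc D$, the letter $j$ denotes the integer with $Q\in\mc D_j$. We write $\ell(Q)=2^j$, we let $cQ$ be the concentric dilate, and we put $\psi_Q(x)=\psi(2^{-j}x-z)$. The operator $P_k$ has symbol $\tilde\phi(2^{-k}\xi)$, where $\tilde\phi\in C_c^\infty(\R^n\setminus\{0\})$ is real and $\tilde\phi\phi=\phi$.

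We call a sequence $\sigma=(\sigma_j)_{j\ge0}$ in $L^2$ \emph{admissible} if it has finitely many nonzero terms and the kernel of $T_{\sigma_j}$ is supported in $\{|x|\le2^{j-1}\}$. We then write
$$
S_\sigma=\sum_j2^{-js}T_{\sigma_j}.
$$
The example to keep in mind is $(2^{js}\Lambda_jm_k)_{j\le J}$. If the kernel of $T_h$ is supported in $\{|x|\le2^j\}$, then the H\"older and Hausdorff-Young inequalities give
\begin{equation}\label{E:HY}
\|T_hg\|_{L^e(Q)}\le\|h\|_{L^r}\|g\|_{L^2(3Q)},\qquad Q\in\mc D_j,\quad \tfrac1e=\tfrac12-\tfrac1r,\quad r\ge2.
\end{equation}

\begin{lm}\label{L:atoms}
Let $2\le q<\infty$, $1<r<\infty$, and let $\sigma$ be admissible. Then $\sigma_j=\sum_{l\in\Z}\sigma^l_j$ in $L^2$, where the kernel of $T_{\sigma_j^l}$ is supported in $\{|x|\le2^j\}$, $\sigma^l_j=0$ if $\sigma_j=0$, and
\begin{gather}
\|\sigma^l\|_{L^\infty(\ell^q)}\lesssim2^l,\qquad\|\sigma^l\|_{\ell^q(L^2)}\lesssim2^lV_l^{1/2},\label{E:atom1}\\
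\sum_{Q\in\mc D}\int|\sigma^l_j|^q\,|\wh{\psi_Qf}|^2\le C_\psi2^{lq}\|f\|_{L^2}^2\quad\text{for }\psi\in C_c^\infty,\ f\in L^2.\label{E:atom2}
\end{gather}
The numbers $V_l\ge0$ satisfy $\sum_l2^lV_l^{1/r}\lesssim\|\sigma\|_{L^{r,1}(\ell^q)}$.
\end{lm}

\begin{proof}
Put
$$
\sigma_j^\dagger(\xi)=\sup_\eta\frac{|\sigma_j(\eta)|}{(1+2^j|\xi-\eta|)^{n+1}},\qquad H=\Big(\sum_j(\sigma_j^\dagger)^q\Big)^{1/q},
$$
and $V_l=|\{H>2^{l-1}\}|$. Peetre's inequality $\sigma_j^\dagger\lesssim M\sigma_j$, the vector-valued maximal inequality and real interpolation give $\|H\|_{L^{r,1}}\lesssim\|\sigma\|_{L^{r,1}(\ell^q)}$. This is the assertion about $V_l$.

The sets $F_l=\{H\le2^l\}$ are closed and nonempty. Let
$$
U_j^l=\{\xi:\operatorname{dist}(\xi,F_l)\le2^{-j}\},\qquad\tau_j^l=\sigma_j\chi_{U_j^l\setminus U_j^{l-1}}.
$$
Since $H$ is bounded and $|\sigma_j|\lesssim2^l$ on $U^l_j$, we have $\sigma_j=\sum_l\tau_j^l$. With $\omega_j(\xi)=2^{jn}(1+2^j|\xi|)^{-(n+1)(q+1)}$ we claim that
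\begin{equation}\label{E:tau}
\sum_j\big(|\tau_j^l|^q+\omega_j*|\tau_j^l|^q\big)(\xi)\lesssim2^{lq},\qquad\xi\in\R^n.
\end{equation}
Let $\xi'\in F_l$ be nearest to $\xi$, and let $d=|\xi-\xi'|$. If $2^jd\le2$, then $|\sigma_j(\eta)|\lesssim\sigma_j^\dagger(\xi')(1+2^j|\xi-\eta|)^{n+1}$, so the $j$-th term is $\lesssim\sigma^\dagger_j(\xi')^q$. If $2^jd>2$, then $\operatorname{dist}(\xi,U_j^l)\ge d/2$, so the $j$-th term is $\lesssim2^{lq}(2^jd)^{-1}$. Summing in $j$ proves~\eqref{E:tau}.

Let $\sigma_j^l$ be the convolution of $\tau_j^l$ with the Fourier transform of $\varphi(2^{-j-1}\cdot)$. These functions add up to $\sigma_j$ and their kernels have the required support. By Jensen's inequality and $\omega_j*\omega_j\lesssim\omega_j$,
\begin{equation}\label{E:jensen}
|\sigma^l_j|^q+\omega_j*|\sigma_j^l|^q\lesssim\omega_j*|\tau^l_j|^q .
\end{equation}
This gives the first bound in~\eqref{E:atom1}. All $\tau_j^l$ vanish on $F_{l-1}$, so Minkowski's inequality and~\eqref{E:tau} give $\|\sigma^l\|_{\ell^q(L^2)}\lesssim\|\tau^l\|_{L^2(\ell^q)}\lesssim2^lV_l^{1/2}$.

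Finally, $\wh{\psi_Qf}(\xi)=\int\wh f(\xi-2^{-j}\eta)\wh\psi(\eta)e^{-2\pi iz\cdot\eta}d\eta$ is the $z$-th Fourier coefficient of the periodization of $\wh f(\xi-2^{-j}\cdot)\wh\psi$. Parseval's identity and the Cauchy-Schwarz inequality yield $\sum_{Q\in\mc D_j}|\wh{\psi_Qf}|^2\le C_\psi\,\omega_j*|\wh f|^2$. Now~\eqref{E:atom2} follows from~\eqref{E:tau} and~\eqref{E:jensen}.
\end{proof}

\begin{lm}\label{L:weighted}
Let $\beta=n/(2s)>1$ and let $\sigma$ be admissible. Then
$$
\int|S_\sigma g|^2w\lesssim\min\big(\|\sigma\|_{L^{2\beta,1}(\ell^2)},\|\sigma\|_{\ell^1(L^{2\beta})}\big)^2\int|g|^2M_\beta w .
$$
\end{lm}

\begin{proof}
By H\"older's inequality and~\eqref{E:HY},
$$
2^{-2js}\int_Q|T_{\sigma_j}g|^2w\le\|\sigma_j\|_{L^{2\beta}}^2|Q|^{-1/\beta}\|w\|_{L^\beta(Q)}\int_{3Q}|g|^2 .
$$
As $|Q|^{-1/\beta}\|w\|_{L^\beta(Q)}\lesssim M_\beta w$ on $3Q$, the bound involving $\ell^1(L^{2\beta})$ follows.

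For the other bound we may assume that $w$ is bounded, compactly supported and not zero almost everywhere. Apply Lemma~\ref{L:atoms} with $q=2$ and $r=2\beta$. We may then suppose that $\sigma$ is one of the sequences $2^{-l}\sigma^l$, and we write $V=V_l>0$. The hypotheses are invariant under conjugation of $\sigma$. By duality it therefore suffices to prove
\begin{equation}\label{E:dual}
\int\frac{|S_\sigma f|^2}{M_\beta w}\lesssim V^{1/\beta}\int\frac{|f|^2}{w}
\end{equation}
for $f\in L^2$ vanishing on $\{w=0\}$.

\emph{Step 1: two kinds of cubes.} For $Q\in\mc D$ let
$$
D(Q)=\sup_{P\supset5Q}\frac1{|P|}\int_Pw^\beta,\qquad\lambda(Q)=|5Q|D(Q),
$$
where $P$ runs over cubes. Then $D(Q)\le Mw^\beta$ on $5Q$, and $\int_{5Q}w^\beta\le\lambda(Q)$. Suppose that $Q'$ is the parent of $Q$, or that $\ell(Q')\le\ell(Q)$ and $5Q'$ meets $5Q$. For each $P\supset5Q$ the set $P\cup5Q'$ lies in a cube of twice the side of $P$, and so
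\begin{equation}\label{E:D}
D(Q')\ge2^{-n}D(Q).
\end{equation}
In particular, $\lambda$ does not decrease when we pass to an ancestor.

Let $Q^+$ be the ancestor of $Q$ with side $16\ell(Q)$. Call $Q$ \emph{steep} if $D(Q^+)<4^{-n}D(Q)$, and \emph{flat} otherwise. A flat cube satisfies $\lambda(Q^+)\ge4^n\lambda(Q)$. For $i,k\in\Z$ put
$$
\mc Q_i=\{Q:2^i\le D(Q)<2^{i+1}\},\qquad\mc R_k=\{Q:2^k\le\lambda(Q)<2^{k+1}\}.
$$
If $5Q$ meets $5Q'$ and $\ell(Q')\ge16\ell(Q)$, then~\eqref{E:D} gives $D(Q')\le2^nD(Q^+)$. Comparing $Q'$ with the ancestor of $Q$ of the same size, we also get $\lambda(Q')\ge2^{-n}\lambda(Q^+)$. Thus $D(Q')<D(Q)/2$ if $Q$ is steep, and $\lambda(Q')\ge2\lambda(Q)$ if $Q$ is flat. It follows that each of the families
\begin{equation}\label{E:overlap}
\{5Q:Q\in\mc Q_i\text{ steep}\},\qquad\{5Q:Q\in\mc R_k\text{ flat}\}
\end{equation}
has overlap bounded by a dimensional constant.

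\emph{Step 2: splitting the operator and the function.} Choose a smooth $\psi\ge0$ such that $\psi_Q$ is supported in $3Q$ and $\sum_{Q\in\mc D_j}\psi_Q=1$. Then $T_Qf=T_{\sigma_j}(\psi_Qf)$ is supported in $5Q$. With $c_Q=(2^i|Q|)^{-1/(2\beta)}$ for $Q\in\mc Q_i$, we have
$$
S_\sigma f=\sum_i2^{i/(2\beta)}G_i,\qquad G_i=\sum_{Q\in\mc Q_i}c_QT_Qf .
$$
Since $G_i$ vanishes where $Mw^\beta<2^i$, the Cauchy-Schwarz inequality gives $|S_\sigma f|^2\lesssim M_\beta w\sum_i|G_i|^2$. It remains to estimate $\sum_i\|G_i\|_{L^2}^2$. Note that $c_Q^2\approx2^{-k/\beta}$ for $Q\in\mc R_k$.

Let $f'_k=f\chi_{\{w^\beta\le V2^k\}}$, $f_k''=f-f_k'$, and
$$
I_k=\int|f_k'|^2+V2^k\int|f_k''|^2w^{-\beta}.
$$
Summing two geometric series, the second of which requires $\beta>1$, we obtain
\begin{equation}\label{E:Ik}
\sum_k2^{-k/\beta}I_k\lesssim V^{1/\beta}\int\frac{|f|^2}w .
\end{equation}
For $Q\in\mc R_k$ the Cauchy-Schwarz inequality gives
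\begin{equation}\label{E:L1}
\|\psi_Qf_k''\|_{L^1}^2\le2^{k+1}\int_{3Q}|f_k''|^2w^{-\beta}.
\end{equation}

\emph{Step 3: steep cubes.} The first family in~\eqref{E:overlap} has bounded overlap, so the steep cubes contribute at most a constant times
$$
\sum_k2^{-k/\beta}\sum_{Q\in\mc R_k}\big(\|T_Qf_k'\|_{L^2}^2+\|\sigma_j\|_{L^2}^2\|\psi_Qf_k''\|_{L^1}^2\big).
$$
The inner sum is $\lesssim I_k$, by~\eqref{E:atom2} for the first term, and by~\eqref{E:L1} and $\sum_j\|\sigma_j\|^2_{L^2}\lesssim V$ for the second.

\emph{Step 4: flat cubes.} For any functions $h_Q$ supported in $3Q$,
\begin{equation}\label{E:orth}
\Big\|\sum_QT_{\sigma_j}h_Q\Big\|_{L^2}^2\lesssim\min\Big(\sum_Q\|h_Q\|_{L^2}^2,\ V\sum_Q\|h_Q\|_{L^1}^2\Big).
\end{equation}
The first bound follows from Plancherel's theorem, $\sum_j|\sigma_j|^2\lesssim1$ and the bounded overlap of the cubes $5Q$, $Q\in\mc D_j$. The same overlap shows that the sum over $\mc D_j$ has norm $\lesssim\|\sigma_j\|_{L^2}(\sum_{Q\in\mc D_j}\|h_Q\|_{L^1}^2)^{1/2}$, and the Cauchy-Schwarz inequality in $j$ gives the second bound.

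For each $i$ apply~\eqref{E:orth} to the flat cubes of $\mc Q_i$, first with $h_Q=c_Q\psi_Qf_k'$ and then with $h_Q=c_Q\psi_Qf_k''$, where $k$ is determined by $Q\in\mc R_k$. After summation in $i$ we get at most a constant times
$$
\sum_k2^{-k/\beta}\sum_{Q\in\mc R_k\text{ flat}}\big(\|\psi_Qf_k'\|_{L^2}^2+V\|\psi_Qf_k''\|_{L^1}^2\big).
$$
The inner sum is $\lesssim I_k$, by~\eqref{E:L1} and the bounded overlap of the second family in~\eqref{E:overlap}. Now~\eqref{E:dual} follows from~\eqref{E:Ik}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:weighted}]
Let $[m]_X=1$. We may assume that $w$ is bounded. Apply Lemma~\ref{L:weighted} to $(2^{js}\Lambda_jm_k)_{j\le J}$, let $J\to\infty$ and rescale. This proves the theorem for each operator $T_k=T_{m_k(2^{-k}\cdot)}$, uniformly in $k$.

Fix $1<\beta_0<\beta$. By the Coifman-Rochberg theorem, $W=M_{\beta_0}w\ge w$ is an $A_1$ weight with constant independent of $w$. Moreover $M_\beta W\lesssim M_\beta w$. Indeed, on a cube $P\ni x$ we have $W\lesssim M_{\beta_0}(w\chi_{3P})+M_{\beta_0}w(x)$, and $M_{\beta_0}$ is bounded on $L^\beta$. Since $T_m=\sum_kT_kP_k$, the Littlewood-Paley inequalities in $L^2$ with the $A_1$ weights $W$ and $M_\beta w$ (see~\cite{Ku}) give
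\begin{align*}
\int|T_mg|^2w&\lesssim\sum_k\int|T_kP_kg|^2W\\
&\lesssim\sum_k\int|P_kg|^2M_\beta w\lesssim\int|g|^2M_\beta w.\qedhere
\end{align*}
\end{proof}

\section{Proof of sufficiency in Theorems~\ref{T:main} and~\ref{T:log}}

From now on $1<p<2$ and $s/n=1/p-1/2$. We need two facts about Lorentz spaces. First,
\begin{equation}\label{E:lor1}
\Big\|\sum_jc_j2^{-jn/p}\chi_{E_j}\Big\|_{L^{p,b}}\lesssim\|c\|_{\ell^b}\quad\text{if }|E_j|\le2^{jn},
\end{equation}
because the rearrangement at $2^{(i+1)n}$ is at most $\sum_{j>i}|c_j|2^{-jn/p}$. Second, let $\bigoplus F_k$ denote the function $(x,k)\mapsto F_k(x)$, with counting measure in $k$. Then, for $1<u<\infty$,
\begin{equation}\label{E:lor2}
\Big\|\bigoplus F_k\Big\|_{L^{u,v}}^u\lesssim\sum_k\|F_k\|_{L^{u,v}}^u\quad\text{if }v\ge u,
\end{equation}
and the reverse inequality holds if $v\le u$. This is Minkowski's inequality in $L^{v/u}(d\alpha/\alpha)$, or its reverse, applied to the functions $\alpha^u|\{|F_k|>\alpha\}|$.

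In the next two lemmas we fix $n/s<r<\infty$ and $b\ge p$, and put $1/\rho=1/2+1/r$, so that $p<\rho<2$. For admissible $\sigma$ let $A(\sigma)$ be the least constant such that
$$
\big\|\big(\|T_{\sigma_j}(f\chi_{E_j})\|_{L^2}\big)_j\big\|_{\ell^b}\le A(\sigma)\|f\|_{L^\rho}
$$
for all $f$ and all measurable sets $E_0\subset E_1\subset\cdots$. Put
$$
\mc N(\sigma)=A(\sigma)+\min\big(\|\sigma\|_{\ell^{p'}(L^r)},\|\sigma\|_{L^{r,1}(\ell^{p'})}\big).
$$

\begin{lm}\label{L:single}
If $\sigma$ is admissible and $f\in L^\rho$ has compact support, then
$$
\|S_\sigma f\|_{L^{p,b}}\lesssim\mc N(\sigma)\Big(\sum_{Q\in\mc D_0}\|f\|_{L^\rho(Q)}^p\Big)^{1/p}.
$$
\end{lm}

\begin{proof}
After splitting $f$ into $2^n$ parts, we may assume that it is supported in a cube $R\in\mc D$ so large that $\sigma_j=0$ for $2^j>\ell(R)$. We normalize both factors on the right to be $1$. All cubes $Q$ below belong to $\mc D$ and lie in $R$. Write $\nu(Q)=\|f\|_{L^\rho(Q)}$.

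\emph{Step 1: chains.} In each cube of side greater than $1$ select one child on which $\nu$ is largest. Let $\mc L$ consist of $R$ and all children that were not selected. For $L\in\mc L$ put $L_0=L$, and let $L_{t+1}$ be the selected child of $L_t$, until a unit cube is reached. Every cube is of the form $L_t$ for exactly one pair $(L,t)$.

Let $\kappa=p/\rho<1$. For $x_1\ge x_2\ge\dots\ge0$, concavity gives $(\sum_ix_i)^\kappa\le x_1^\kappa+\kappa\sum_{i\ge2}x_i^\kappa$. Hence, with $Q'$ running over the children of $Q$,
$$
\nu(Q)^p+(1-\kappa)\sum_{Q'\in\mc L}\nu(Q')^p\le\sum_{Q'}\nu(Q')^p .
$$
The sum of these inequalities over $Q$ telescopes, and we obtain
\begin{equation}\label{E:chains}
\sum_{L\in\mc L}\nu(L)^p\lesssim1 .
\end{equation}

Let $g$ be a Schwartz function with $\|g\|_{L^{p',b'}}=1$. Put $G=M_2g$ and $G(Q)=\inf_QG$. As $p'>2$ and $b'\le p'$, we have $\|G\|_{L^{p'}}\lesssim\|G\|_{L^{p',b'}}\lesssim1$. It suffices to bound the sum of the numbers
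$$
I(Q)=2^{-js}|\langle T_{\sigma_j}(f\chi_Q),g\rangle| .
$$

\emph{Step 2: the cubes with $G(L_t)>2G(L)$.} We have $I(Q)\lesssim d_Q|Q|G(Q)$, where $d_Q=|Q|^{-1/p}\|T_{\sigma_j}(f\chi_Q)\|_{L^2}$. Put
$$
u_L=\sum_td_{L_t}\chi_{L_t},\qquad U=\sup_{L\in\mc L}Mu_L .
$$
By~\eqref{E:lor1} and the definition of $A(\sigma)$ we have $\|u_L\|_{L^{p,b}}\lesssim\nu(L)$. Thus $\|U\|_{L^{p,b}}\lesssim1$, by~\eqref{E:lor2} and~\eqref{E:chains}.

Fix $\alpha>0$ and consider the maximal cubes $S$ with $G(S)>\alpha$. If $G(L)\le\alpha<G(L_t)$, then the cube $S$ containing $L_t$ lies inside $L$, and so it belongs to the chain of $L$. Hence $S$ determines $L$, and the sum of $d_{L_t}|L_t|$ over all such $L_t\subset S$ is at most $\int_Su_L\le\int_SU$. The cubes of this step satisfy $G(L_t)\le2(G(L_t)-G(L))$. Their contribution is therefore bounded by a constant times
$$
\int_0^\infty\sum_{G(L)\le\alpha<G(L_t)}d_{L_t}|L_t|\,d\alpha\le\int_0^\infty\int_{\{G>\alpha\}}U\,dx\,d\alpha=\int UG\lesssim1 .
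$$

\emph{Step 3: the remaining cubes.} For $t\ge0$ let $\mc F_t$ be the set of cubes $L_t$ with $G(L_t)\le2G(L)$, and let
$$
N_t(\sigma,e)=\Big(\sum_{Q\in\mc F_t}\|2^{-js}T_{\ov{\sigma_j}}\,g\|_{L^e(Q)}^{p'}\Big)^{1/p'}.
$$
By H\"older's inequality and~\eqref{E:chains}, $\sum_{Q\in\mc F_t}I(Q)\lesssim N_t(\sigma,\rho')$. We show that this decays geometrically in $t$.

For $Q=L_t\in\mc F_t$ we have
$$
2^{-js}\|g\|_{L^2(3Q)}\lesssim|Q|^{1/p'}G(L)\le2^{-tn/p'}\|G\|_{L^{p'}(L)}.
$$
When $t$ and $j$ are fixed, the cubes $L$ that occur are disjoint. So~\eqref{E:HY} gives
\begin{equation}\label{E:Nt}
N_t(\sigma,\rho')\lesssim2^{-tn/p'}\|\sigma\|_{\ell^{p'}(L^r)}.
\end{equation}
Next, decompose $\sigma$ by Lemma~\ref{L:atoms} with $q=p'$. The same argument, with $2$ in place of $r$, gives
\begin{equation}\label{E:Ninfty}
N_t(\sigma^l,\infty)\lesssim2^{-tn/p'}2^lV_l^{1/2}.
\end{equation}
Choose a smooth $\psi$ such that $\psi_Q=1$ on $3Q$ and $\psi_Q$ is supported in $5Q$. Put $\gamma_Q=|5Q|^{-1/2}\|g\|_{L^2(5Q)}$. Since $2^{jsp'}=|Q|^{(p'-2)/2}$, Plancherel's theorem and H\"older's inequality yield
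$$
\|2^{-js}T_{\ov{\sigma^l_j}}\,g\|_{L^2(Q)}^{p'}\lesssim\gamma_Q^{p'-2}\int|\sigma_j^l|^{p'}|\wh{\psi_Qg}|^2 .
$$
If $\gamma_Q>\alpha$, then $\psi_Qg=\psi_Qg\chi_{\{G>\alpha\}}$. Thus~\eqref{E:atom2} gives
\begin{equation}\label{E:Ntwo}
N_t(\sigma^l,2)^{p'}\lesssim2^{lp'}\int_0^\infty\alpha^{p'-3}\int_{\{G>\alpha\}}|g|^2\,dx\,d\alpha\lesssim2^{lp'}.
\end{equation}
By H\"older's inequality, $N_t(\sigma^l,\rho')\le N_t(\sigma^l,2)^{1-2/r}N_t(\sigma^l,\infty)^{2/r}$. Inserting~\eqref{E:Ninfty} and~\eqref{E:Ntwo} and summing in $l$, we get
$$
N_t(\sigma,\rho')\lesssim2^{-2tn/(rp')}\|\sigma\|_{L^{r,1}(\ell^{p'})}.
$$
Together with~\eqref{E:Nt}, this shows that $\sum_tN_t(\sigma,\rho')\lesssim1$.
\end{proof}

\begin{lm}\label{L:multi}
If $\mc N((2^{js}\Lambda_jm_k)_{j\le J})\le1$ for all $k$ and $J$, then $\|T_mf\|_{L^{p,b}}\lesssim\|f\|_{L^p}$.
\end{lm}

\begin{proof}
Let $T_{k,j}$ have symbol $\ov{\Lambda_jm_k}(2^{-k}\xi)$ if $|k|\le K$ and $0\le j\le J$, and let it be zero otherwise. By duality and Fatou's lemma it suffices to prove $\|F\|_{L^{p'}}\lesssim1$, uniformly in $J$ and $K$, where
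$$
F=\sum_{k,j}T_{k,j}P_kg
$$
and $g$ is a Schwartz function with $\|g\|_{L^{p',b'}}=1$.

Put $\delta=s-n/r>0$. For $h\ge0$ let $E_{k,h}(x)$ be the average of $|\sum_{j\ge h}T_{k,j}P_kg|$ over the dyadic cube of side $2^{h-k}$ containing $x$. We claim that
\begin{equation}\label{E:Ekh}
\|E_{k,h}\|_{L^{p'}}\lesssim2^{-h\delta}\|P_kg\|_{L^{p',b'}}.
\end{equation}
Dilate so that these cubes become unit cubes. The operator $\sum_{j\ge h}T_{k,j}$ turns into the adjoint of $S_{\tilde\sigma}$, where $\tilde\sigma_j=2^{-hs}\sigma_{j+h}(2^{-h}\cdot)$ and $\sigma=(2^{js}\Lambda_jm_k)_{j\le J}$. The sequence $\tilde\sigma$ is admissible. Every term in $\mc N$ scales like the $L^r$ norm, so $\mc N(\tilde\sigma)\le2^{-h\delta}$. Now~\eqref{E:Ekh} follows from the dual form of Lemma~\ref{L:single}.

The map $g\mapsto\bigoplus P_kg$ is bounded on $L^2$ and $L^\infty$, hence on $L^{p',b'}$. The reverse of~\eqref{E:lor2} then gives $\sum_k\|P_kg\|^{p'}_{L^{p',b'}}\lesssim1$. So $E_h=\sup_kE_{k,h}$ satisfies
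\begin{equation}\label{E:Eh}
\|E_h\|_{L^{p'}}\lesssim2^{-h\delta}.
\end{equation}

Let $Q\ni x$ be a dyadic cube of side $2^i$, $i\in\Z$. To estimate the mean oscillation of $F$ on $Q$, we divide the pairs $(k,j)$ into three groups.

The terms with $j\ge k+i\ge0$ have a sum whose absolute value has average at most $\sum_{h\ge0}E_h(x)$ on $Q$.

If $k+i<0$, then $\sum_jT_{k,j}P_kg$ has spectrum in $\{|\xi|\lesssim2^k\}$, so its gradient is $\lesssim2^kME_{k,0}(x)$ on $Q$. The total oscillation of these terms is $\lesssim ME_0(x)$.

There remain the terms with $0\le j<k+i$. Bernstein's inequality gives $\|\Lambda_jm_k\|_{L^\infty}\lesssim2^{-j\delta}$, so the corresponding operators $T_{k,j}P_k$ add up to an operator bounded on $L^2$. The part $g\chi_{5Q}$ therefore contributes $\lesssim M_2g(x)$. The kernels of these $T_{k,j}$ are supported in $\{|y|\le2^i\}$, and
$$
|P_k(g\chi_{\R^n\setminus5Q})|\lesssim2^{-k-i}Mg(x)\quad\text{on }3Q.
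$$
Using the $L^2$ bound for each $k>-i$ separately, we see that the rest of $g$ contributes $\lesssim Mg(x)$.

The dyadic sharp maximal function of $F$ thus satisfies
$$
F^\#\lesssim M_2g+ME_0+\sum_{h\ge0}E_h .
$$
Since $F\in L^{p'}$, the Fefferman-Stein inequality $\|F\|_{L^{p'}}\lesssim\|F^\#\|_{L^{p'}}$ applies, and~\eqref{E:Eh} finishes the proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{T:main} and~\ref{T:log}]
It is enough to treat the largest permitted $a$ and the smallest permitted $b$. For $|\xi|\ge4$ we have $|\Lambda_jm_k(\xi)|\lesssim\|m_k\|_{L^1}(2^j|\xi|)^{-n-1}$. Together with H\"older's inequality on $\{|\xi|\le4\}$, this shows that each of our hypotheses is preserved if $L^r$ or $L^{r,q}$ is replaced by $L^{r_0,1}$ with $1<r_0<r$. We use this without further comment.

\emph{Part {\rm(i)} and the space $B^s_{n/s,1}$.} The exponent $\beta=n/(2s)$ is conjugate to $p'/2$, and $M_\beta$ maps $L^\beta$ to $L^{\beta,\infty}$. Theorem~\ref{T:weighted} gives
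$$
\int|T_mg|^2w\lesssim[m]_X^2\big\||g|^2\big\|_{L^{p'/2,1}}\|M_\beta w\|_{L^{\beta,\infty}}\lesssim[m]_X^2\|g\|_{L^{p',2}}^2\|w\|_{L^\beta}.
$$
Hence $T_m$ maps $L^{p',2}$ to $L^{p'}$ and, by duality, $L^p$ to $L^{p,2}$.

In the remaining cases we may assume that $n/s<r<\infty$.

\emph{Besov spaces with $q\le p'$.} Take $b=\max(p,q)$. Since $\|T_hf\|_{L^2}\le\|h\|_{L^r}\|f\|_{L^\rho}$, we have $\mc N(\sigma)\le2\|\sigma\|_{\ell^q(L^r)}$, and Lemma~\ref{L:multi} applies.

\emph{Triebel-Lizorkin spaces with $q\le p'$, and Theorem~\ref{T:log}.} The Christ-Kiselev theorem~\cite[Theorem 1.1]{CK} states that if a linear operator $T$ maps $L^\rho$ to $L^2$ of another measure space, $\rho<2$, and the sets $E_i$ increase, then $\|\sup_i|T(f\chi_{E_i})|\|_{L^2}\le C_\rho\|T\|\|f\|_{L^\rho}$. Applied to $Tf=\bigoplus c_jT_{\sigma_j}f$ with $c_j\ge0$, it gives
\begin{equation}\label{E:CK}
\sum_jc_j^2\|T_{\sigma_j}(f\chi_{E_j})\|_{L^2}^2\lesssim\|(c_j\sigma_j)_j\|_{L^r(\ell^2)}^2\|f\|_{L^\rho}^2 .
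\end{equation}
Let $2\le q\le p'$ and $b=q$. Taking the supremum over $\|c\|_{\ell^e}=1$, where $1/e=1/2-1/q$, we get $A(\sigma)\lesssim\|\sigma\|_{L^r(\ell^q)}$. So $\mc N(\sigma)\lesssim\|\sigma\|_{L^{r,1}(\ell^q)}$ and Lemma~\ref{L:multi} applies. The case $q<2$ follows from $F^s_{r,q}\subset F^s_{r,2}$.

If $\gamma>s/n$, take $c_j=(1+j)^\gamma$ and $b=p$. Then $(1/c_j)_j\in\ell^{n/s}$, so~\eqref{E:CK} and H\"older's inequality give $\mc N(\sigma)\lesssim\|(c_j\sigma_j)_j\|_{L^{r,1}(\ell^2)}$. Lemma~\ref{L:multi} yields sufficiency in Theorem~\ref{T:log} for $p<2$, and duality gives it for $p>2$.

\emph{The case $q>p'$.} For $h=(h_k)_{|k|\le K}$ consider the bilinear map
$$
\mc T(h,f)=\sum_{|k|\le K}T_{h_k(2^{-k}\cdot)}P_kf .
$$
Its symbol $\tilde m$ satisfies $[\tilde m]_X\lesssim\max_k\|h_k\|_X$, and $\mc T((m_k),f)\to T_mf$ pointwise as $K\to\infty$. Thus~\eqref{E:main} is equivalent to boundedness of $\mc T:\ell^\infty(X)\times L^{p,a}\to L^{p,b}$, uniformly in $K$.

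For $q=\infty$ we use an argument of Bourgain~\cite{Bo}. Let $\|h_k\|_{B^s_{r,\infty}}\le1$. Choose $1<p_0<p<p_1<2$ so close to $p$ that $s_i=n(1/p_i-1/2)>n/r$. The result for $B^{s_i}_{r,1}$ gives
$$
\|\mc T((\Lambda_jh_k)_k,\chi_E)\|_{L^{p_i}}\lesssim2^{jn(1/p_i-1/p)}|E|^{1/p_i},\qquad i=0,1 .
$$
Sum the terms with $2^{jn}\le\alpha^{-p}$ in $L^{p_0}$ and the others in $L^{p_1}$. Chebyshev's inequality gives $|\{|\mc T(h,\chi_E)|>\alpha\}|\lesssim\alpha^{-p}|E|$. This proves the $L^{p,1}\to L^{p,\infty}$ bound for $B^s_{r,\infty}$, and so for its subspace $F^s_{r,\infty}$.

If $p'<q<\infty$, write $1/q=(1-\theta)/p'$. The complex method with parameter $\theta$ takes the couples $(B^s_{r,p'},B^s_{r,\infty})$, $(F^s_{r,p'},F^s_{r,\infty})$, $(L^p,L^{p,1})$ and $(L^{p,p'},L^{p,\infty})$ to $B^s_{r,q}$, $F^s_{r,q}$, $L^{p,q'}$ and $L^{p,q}$, respectively. Bilinear complex interpolation~\cite{Ca} between the cases $q=p'$ and $q=\infty$ completes the proof.
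\end{proof}

\section{Proof of necessity in Theorems~\ref{T:main} and~\ref{T:log}}

All examples are built from the Rudin-Shapiro sequence. For an integer $z\ge0$ let $\varepsilon(z)=(-1)^d$, where $d$ is the number of pairs of adjacent ones in the binary expansion of $z$. Then $|\sum_{z<2^j}\varepsilon(z)e^{2\pi izt}|\le2^{(j+1)/2}$ for all $t$, see~\cite{Ru}. For vectors put $\varepsilon(z)=\varepsilon(z_1)\cdots\varepsilon(z_n)$, and let $Z_j=\{0,\dots,2^j-1\}^n$. By definition,
\begin{equation}\label{E:RS}
\varepsilon(x+z)=\varepsilon(x)\varepsilon(z)\quad\text{if }x\in2^{j+1}\Z_{\ge0}^n\text{ and }z\in Z_j .
\end{equation}

Take a Schwartz function $\vartheta$ with $\wh\vartheta$ supported in $[1,3]^n$ and $\sum_{z\in\Z^n}\wh\vartheta(\cdot+z)=1$. Then $\vartheta(0)=1$ and $\vartheta$ vanishes on $\Z^n\setminus\{0\}$. Take also a Schwartz function $\eta$ with $\wh\eta=1$ on $[1,3]^n$ and $\wh\eta$ supported in $[1/2,7/2]^n$. Define
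$$
K_j(x)=2^{-jn/p}\sum_{z\in Z_j}\varepsilon(z)\vartheta(x+z),\qquad\mu_j=\wh{K_j}.
$$
Bernstein's inequality gives $|\partial^\alpha\mu_j|\lesssim2^{j(|\alpha|-s)}$. Since $|K_j|=2^{-jn/p}$ on $-Z_j$ and $|\nabla K_j|\lesssim2^{-jn/p}$,
\begin{equation}\label{E:Kj}
\big|\{|K_j|\ge2^{-1-jn/p}\}\big|\gtrsim2^{jn}.
\end{equation}
In this section $\omega_i(\xi)=2^{in}(1+2^i|\xi|)^{-n-1}$.

\begin{lm}\label{L:bump}
Let $R\ge1$, and let $h$ be smooth and supported in $E$, with $|\partial^\alpha h|\le R^{|\alpha|-s}$ for $|\alpha|\le2n$. Then
$$
2^{is}|\Lambda_ih|\lesssim\min(2^i/R,R/2^i)^s\,\omega_i*\chi_E .
$$
Consequently, a finite sum $m=\sum_jc_j\mu_j$ satisfies
\begin{equation}\label{E:norms}
[m]_{B^s_{r,q}},\ [m]_{F^s_{r,q}}\lesssim\|c\|_{\ell^q},\qquad[m]_{L^r_{s,\gamma}}\lesssim\|((1+j)^\gamma c_j)_j\|_{\ell^2}.
\end{equation}
\end{lm}

\begin{proof}
If $2^i\le R$ use $|\Lambda_ih|\lesssim\omega_i*|h|$. Otherwise use $|\Lambda_ih|\lesssim2^{-2ni}\omega_i*|\Delta^nh|$. For the given $m$, only boundedly many $m_k$ are nonzero, and they satisfy
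$$
2^{is}|\Lambda_im_k(\xi)|\lesssim(1+|\xi|)^{-n-1}\sum_j2^{-|i-j|s}|c_j| .
$$
This implies~\eqref{E:norms}.
\end{proof}

\begin{proof}[Proof of necessity in Theorems~\ref{T:main} and~\ref{T:log}]
We use two observations, valid on $\R^n$ and on $\Z^n$ for $1<u<\infty$. If for each $j$ we have $|F|\ge c_j2^{-jn/u}$ on a set of measure $\gtrsim2^{jn}$, then $\|F\|_{L^{u,v}}\gtrsim\|c\|_{\ell^v}$. Also, averaging over signs and the normability of $L^{u,v}$ give
$$
\big\|\max_j|F_j|\big\|_{L^{u,v}}\lesssim\max_\pm\Big\|\sum_j\pm F_j\Big\|_{L^{u,v}}.
$$
Assume that~\eqref{E:main} holds. Below, $N$ is large and $j$ runs over $1,\dots,N$. We fix $\Gamma=2^\kappa$, where the integer $\kappa$ is large in terms of $n$.

\emph{Step 1: the conditions on $r$.} Duality and interpolation give an $L^2$ bound, that is, $\|m\|_{L^\infty}\lesssim[m]_X$. Taking $m=\phi h$ and translating $h$, we get $\|h\|_{L^\infty}\lesssim\|h\|_X$ for all Schwartz functions $h$. For $X=F^s_{r,q}$ this forces $r>n/s$, and for $X=B^s_{r,q}$ it forces $r>n/s$ or $(r,q)=(n/s,1)$, see~\cite{SiT}. For $X=L^{r,q}_s$ it says that the Bessel kernel, which is comparable to $|\xi|^{s-n}$ near $0$, lies in $L^{r',q'}$. This again means that $r>n/s$ or $(r,q)=(n/s,1)$.

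\emph{Step 2: $a\le p\le b$ in all cases.} Let $m=\sum_j\mu_{\kappa j}(\Gamma^{-j}\cdot)$. Each $m_k$ involves at most one term. By~\eqref{E:norms}, $[m]_X\lesssim1$ for all Besov and Triebel-Lizorkin spaces $X$. The same then holds for Lorentz-Sobolev spaces, because $L^{r_0}_s\cap L^{r_1}_s\subset L^{r,q}_s$ if $1<r_0<r<r_1<\infty$. Applying~\eqref{E:main} to sums of translates that move infinitely far apart, we obtain
\begin{equation}\label{E:disjoint}
\Big\|\bigoplus T_mg_i\Big\|_{L^{p,b}}\lesssim\Big\|\bigoplus g_i\Big\|_{L^{p,a}}
\end{equation}
for every finite family of Schwartz functions $g_i$. Put $\eta_j=\eta(\Gamma^j\cdot)$. By~\eqref{E:Kj}, the function $T_m\eta_j=K_{\kappa j}(\Gamma^j\cdot)$ has modulus $\gtrsim\Gamma^{-jn/p}$ on a set of measure $\gtrsim1$.

First take $g_j=\Gamma^{jn/p}\eta_j$. The left side of~\eqref{E:disjoint} is $\gtrsim N^{1/p}$. Since $\eta\in L^1\cap L^\infty$, the quantity $\alpha^p\sum_j|\{|g_j|>\alpha\}|$ is $\lesssim\min(1,\alpha^{p-1})$ and vanishes for $\alpha>C\Gamma^{Nn/p}$. So the right side is $\lesssim N^{1/a}$, and $a\le p$.

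Next let the family consist of $\Gamma^{jn}$ copies of $\eta_j$ for each $j$. Then $\bigoplus g_i$ is bounded and has $L^1$ norm $\lesssim N$, so the right side of~\eqref{E:disjoint} is $\lesssim N^{1/p}$. The left side is $\gtrsim N^{1/b}$. Hence $b\ge p$.

\emph{Step 3: $b\ge q$ in {\rm(ii)} and {\rm(iii)}, and Theorem~\ref{T:log}.} For $m=\sum_j\pm c_j\mu_j$ we have $T_m\eta=\sum_j\pm c_jK_j$. By~\eqref{E:Kj}, $\|T_m\eta\|_{L^{p,b}}\gtrsim\|c\|_{\ell^b}$ for some choice of signs. Now~\eqref{E:norms} gives $\|c\|_{\ell^b}\lesssim\|c\|_{\ell^q}$, so $b\ge q$. In Theorem~\ref{T:log} we may assume $p<2$, and we get $\|c\|_{\ell^p}\lesssim\|((1+j)^\gamma c_j)_j\|_{\ell^2}$. This means that $((1+j)^{-\gamma})_j\in\ell^{n/s}$, so $\gamma>s/n$.

\emph{Step 4: $a\le q'$ in {\rm(ii)} and {\rm(iii)}.} Let $m=\sum_j\pm\mu_j$ and $g=\sum_{y\in Z_{N+1}}\varepsilon(y)\eta(\cdot-y)$. Then $\|g\|_{L^\infty}\lesssim1$ and $\|g\|_{L^1}\lesssim2^{Nn}$. The dual form of~\eqref{E:main} and~\eqref{E:norms} give
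$$
\|T_mg\|_{L^{p',a'}}\lesssim N^{1/q}2^{Nn/p'}.
$$
The same bound holds for the restriction of $T_mg$ to $\Z^n$. Indeed, $T_mg=\eta*T_mg$, and $F\mapsto(\eta*F)|_{\Z^n}$ maps $L^1$ to $\ell^1$ and $L^\infty$ to $\ell^\infty$. On the other hand, at each of the $2^{(N-j)n}$ points $x\in Z_{N+1}\cap2^{j+1}\Z^n$, identity~\eqref{E:RS} gives
$$
K_j*g(x)=2^{-jn/p}\sum_{z\in Z_j}\varepsilon(z)\varepsilon(x+z)=\varepsilon(x)2^{jn/p'}.
$$
So the restriction has norm $\gtrsim N^{1/a'}2^{Nn/p'}$ for some choice of signs. Hence $a'\ge q$.

\emph{Step 5: $b\ge2$ in {\rm(i)} and {\rm(iii)}.} Following the idea of~\cite{Sl}, we place the different scales on disjoint parts of one annulus. Let $N=L^n$, let $z_1,\dots,z_N$ be the points of $4\{L,\dots,2L-1\}^n$, and put
$$
m(\xi)=L^{-s}\sum_j\pm\mu_j(L\xi-z_j).
$$
The terms have disjoint supports in $[4,8]^n$. For each of the boundedly many relevant $k$, Lemma~\ref{L:bump} applies to the $j$-th term of $m_k$, with $R=2^jL$ and with disjoint sets $E_j\subset\{|\xi|\le2\}$. For $v\ge0$ it gives
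$$
\int v\sum_i2^{is}|\Lambda_im_k|\lesssim\sum_j\int_{E_j}Mv\lesssim\|v\|_{L^{r'}} .
$$
Thus $[m]_{F^s_{r,1}}\lesssim1$ for every $1<r<\infty$, and so $[m]_X\lesssim1$. Fix $f$ with $\wh f=1$ on $[4,8]^n$. The $j$-th term of $T_mf(x)$ has modulus $L^{-s-n}|K_j(x/L)|$. For some choice of signs,
$$
\|T_mf\|_{L^{p,b}}\gtrsim L^{-s-n+n/p}N^{1/b}=N^{1/b-1/2}.
$$
Hence $b\ge2$.

\emph{Step 6: $b\ge2$ for $X=B^s_{n/s,1}$.} We use bumps at lacunary frequencies, a classical device (compare~\cite{TW}). Let
$$
m(\xi)=\sum_j\pm\mu_j(\xi-\Gamma^je_1),\qquad f(x)=\eta(x)\sum_je^{2\pi i\Gamma^jx_1}.
$$
Each $m_k$ involves at most one $j$. Up to a constant factor, $2^{-ks}m_k$ satisfies the hypothesis of Lemma~\ref{L:bump} with $R=2^{j+k}$ and $|E|\lesssim2^{-kn}$. As $\|\omega_i*\chi_E\|_{L^{n/s}}\lesssim2^{-ks}$, we get $[m]_X\lesssim1$. The terms of $\wh f$ have disjoint supports, so $\|(1+|x|^2)^nf\|_{L^2}\lesssim N^{1/2}$, and therefore $\|f\|_{L^{p,a}}\lesssim N^{1/2}$. The $j$-th term of $T_mf$ has modulus $|K_j|$, so $\|T_mf\|_{L^{p,b}}\gtrsim N^{1/b}$ for some choice of signs. Hence $b\ge2$.
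\end{proof}

\end{document}
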